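\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\DeclareMathOperator{\erf}{erf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Motion of a Rigid Body in a Special Lorentz Gas:\\ A Short Proof of the Decay Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body slowed down by the special Lorentz gas of Tsuji and Aoki is considered under the specular boundary condition. Koike (J. Stat. Phys. \textbf{172}, 795--823, 2018) proved that a body with small initial velocity comes to rest exponentially fast if the background obstacles move, and like $t^{-5}$ if they do not. This paper gives a short, self-contained proof of that theorem. It rests on one pointwise estimate of the recollision force, which covers both faces of the body and all recollision times and assumes only a bound on the speed of the body. The proof also sharpens the theorem: The upper and lower bounds of the tail of the velocity now agree up to a constant factor.
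\end{abstract}

\section{Introduction}
A body moving through a rarefied gas can be hit by molecules that it has already reflected. Because of these \emph{recollisions}, the drag depends on the whole past of the motion. For a collisionless gas in $d$ dimensions, Caprino, Marchioro and Pulvirenti~\cite{CMP} and Caprino, Cavallaro and Marchioro~\cite{CCM} showed that this memory makes the velocity $V(t)$ of the body approach its limit only like $t^{-(d+2)}$. Their method has been carried over to other boundary conditions and other shapes~\cite{ACMP,CS,SR}; see also the monograph~\cite{BCM}.

Tsuji and Aoki~\cite{TA} asked how much of the memory survives when the molecules are absorbed and re-emitted by background obstacles, and studied this \emph{special Lorentz gas} numerically. The corresponding theorem, for specular reflection, is due to Koike~\cite{K}: The decay of $V(t)$ is exponential for moving obstacles, and is of order $t^{-5}$ in each dimension $d=1,2,3$ for obstacles at rest.

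The proof in~\cite{K}, which is the only one I know of, applies Schauder's theorem on a set of functions that already have all the properties to be proved. The two faces of the body are estimated separately, and on each face early and late recollisions are separated. A lower bound of the force is obtained by constructing a family of molecules with exactly one earlier collision. The estimates are then repeated in a continuity argument to cover all solutions.

My aim is to show that most of these steps can be dropped. Let $\gamma$ be the initial velocity. I use three observations.
\begin{enumerate}
\item A recolliding molecule has axial velocity $O(\gamma)$ throughout its history. The disturbance of the Maxwellian that it carries is therefore $O(\gamma^2)$, whereas the upper bounds in~\cite{K} use $O(1)$.
\item Suppose that $|V|\le2\gamma\phi$, where $\phi(t)=(1+t)^{-2}e^{-at}$ and $a$ is the smallest absorption rate. A molecule that left the body at time $\tau$ rather than at time $0$ is at most $C/\phi(\tau)$ times as likely to survive and hit it again. But the bound on its squared relative velocity gains a factor $\phi(\tau)$. The two factors cancel, so no cases have to be distinguished.
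\item The density on a face is a convex combination of Maxwellian values, and the sign of its disturbance can be read off without counting collisions.
\end{enumerate}
The first two give the sharp size of the force from the single hypothesis $|V|\le2\gamma\phi$. Signs and monotonicity thus play no role in the fixed point argument; they are derived afterwards, for all solutions at once.

The framework is not mine. The splitting of the drag, the fixed point map, the description of recollisions by time averages of the velocity, the monotonicity of successive reflected velocities and the use of early collisions for the lower bound come from~\cite{CMP,CCM,K}. The formula along characteristics and the integral estimate in Lemma~\ref{lem:P} are adapted from~\cite{K}. All that is needed from these works is proved below.

Section~\ref{sec:model} recalls the equations and Section~\ref{sec:theorem} states the theorem. The proof occupies Section~\ref{sec:proof}, and Section~\ref{sec:discussion} contains some comments. A standard fact about exceptional trajectories is proved in the appendix.

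\section{A Rigid Body in a Special Lorentz Gas}\label{sec:model}
The equations in this section are those of~\cite{K}; for the derivation of the gas model, see~\cite{TA}.

Let $d\in\{1,2,3\}$ and $h>0$, and let $B$ be the closed unit ball of $\R^{d-1}$. The space $\R^0$ is a point of unit mass, so that $|B|=1,2,\pi$ for $d=1,2,3$. At time $t$ the body occupies $[X(t)-h/2,X(t)+h/2]\times B\subset\R^d$, where $X(t)=\int_0^tV(s)\,ds$. Molecular velocities are written as
\[
\xi=(u,\eta)\in\R\times\R^2,\qquad \eta=(\xi_\perp,\hat\xi)\in\R^{d-1}\times\R^{3-d}.
\]
Outside the body, the distribution function $f(x,\xi,t)$ satisfies
\begin{equation}\label{kinetic}
\partial_tf+(u,\xi_\perp)\cdot\nabla_xf=\frac{\nu_\varepsilon(|\xi|)}{\kappa}(f_0-f),\qquad f|_{t=0}=f_0(\xi):=\pi^{-3/2}e^{-|\xi|^2}.
\end{equation}
Here $\kappa>0$ is the Knudsen number, $\varepsilon\ge0$ measures the thermal speed of the obstacles, and
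\[
\nu_\varepsilon(z)=\frac\varepsilon2\left[e^{-z^2/\varepsilon^2}+\sqrt\pi\left(\frac z\varepsilon+\frac{\varepsilon}{2z}\right)\erf(z/\varepsilon)\right],
\]
extended by continuity to $z=0$ and to $\varepsilon=0$. On the surface of the body, with unit normal $\bm n$, the reflection is specular:
\begin{equation}\label{specular}
f(x,\xi,t)=f\bigl(x,\xi-2[(\xi-V(t)\bm e_1)\cdot\bm n]\bm n,t\bigr).
\end{equation}

A molecule can arrive at the front face only if $u<V(t)$, and at the rear face only if $u>V(t)$. So the incoming values of $f$ on the two faces form a single function: For $y\in B$, let $g(t,y,\xi)$ be the value of $f$ at $x=(X(t)+h/2,y)$ if $u<V(t)$, and at $x=(X(t)-h/2,y)$ if $u>V(t)$. Newton's equation reads
\begin{equation}\label{newton}
V'(t)=-2\int_B\int_{\R^3}(V(t)-u)\,|V(t)-u|\,g(t,y,\xi)\,d\xi\,dy,\qquad V(0)=\gamma.
\end{equation}

By a \emph{solution} I mean a pair $(f,V)$ such that $f$ satisfies eqs.~\eqref{kinetic} and~\eqref{specular} along almost every characteristic, and $V$ is locally absolutely continuous and satisfies eq.~\eqref{newton} almost everywhere. Solutions correspond exactly to the fixed points of the map~\eqref{map} below, which is the map used to construct them in~\cite{K}.\footnote{A remark in~\cite{K} adds that the values of this map are $C^1$ functions. This is not part of the theorem, and it is neither used nor reproved here. What is proved here for every solution holds in particular for every $C^1$ solution.}

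\section{The Theorem on Long Time Behavior}\label{sec:theorem}
If $g$ is replaced by $f_0$, the right-hand side of eq.~\eqref{newton} becomes $-D_0(V(t))$, where
\[
D_0(U)=\frac{2|B|}{\sqrt\pi}\int_\R(U-u)|U-u|e^{-u^2}du,\qquad D_0'(U)=\frac{4|B|}{\sqrt\pi}\int_\R|U-u|e^{-u^2}du.
\]
The function $D_0'$ is even and convex, hence nondecreasing in $|U|$. Put $C_\gamma=D_0'(\gamma)$ for $0\le\gamma\le1$, so that
\[
2<4|B|/\sqrt\pi=C_0\le C_\gamma\le C_1.
\]
Put also $t_\gamma=(\log\gamma^{-1})/C_\gamma$ and
\[
w(t)=\frac{m(t)^{3-d}}{(1+t)^{d+2}},\qquad m(t)=\frac1{\sqrt{1+t/(\varepsilon\kappa)}}+\frac1{1+t/\kappa}.
\]
The first term of $m$ is omitted when $\varepsilon=0$.

\begin{theorem}\label{thm}
There are positive constants $\gamma_0$, $A_1$ and $A_2$, depending only on $d$, with the following property. If $\kappa\ge1$, $0\le\varepsilon\le\kappa C_0/4$ and $0<\gamma\le\gamma_0$, then eqs.~\eqref{kinetic}--\eqref{newton} have a solution. For every solution, $V$ is strictly decreasing on $[0,t_\gamma]$, and for all $t\ge0$,
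\begin{align}
V(t)&\ge\gamma e^{-C_\gamma t}-\gamma^5A_1w(t)e^{-\frac\varepsilon\kappa t},\label{lower}\\
V(t)&\le\gamma e^{-C_0t}-\gamma^5A_2w(t)e^{-\frac\varepsilon\kappa t}\bm1_{\{t\ge2t_\gamma\}}.\label{upper}
\end{align}
\end{theorem}

\begin{remark}
(i) Theorem~1 of~\cite{K} is this statement with the larger term $\gamma^3A_1w(t)e^{-\frac{\varepsilon}{2\kappa}t}$ subtracted in ineq.~\eqref{lower}. It is therefore contained in Theorem~\ref{thm}.

(ii) Since $w(t)\ge(1+t)^{-5}$ and $\varepsilon/\kappa<C_0$, the first terms in ineqs.~\eqref{lower} and~\eqref{upper} are eventually negligible. Thus $-V(t)$ lies between two constant multiples of $\gamma^5w(t)e^{-\varepsilon t/\kappa}$ for all large $t$. For $\varepsilon>0$ this identifies the exponential rate as $\varepsilon/\kappa$; the bounds in~\cite{K} place it between $\varepsilon/(2\kappa)$ and $\varepsilon/\kappa$.
\end{remark}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}
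I begin with the notation and the plan. The letters $c$ and $C$ denote positive constants depending only on $d$, and $F\asymp G$ means $cG\le F\le CG$. The number $\gamma\le1/2$ is always taken small in terms of $d$ alone. I write $a=\varepsilon/\kappa$, so that $C_0-a\ge1$, and
\[
\av W{s,t}=\frac1{t-s}\int_s^tW\quad(s<t),\qquad \av W{t,t}=W(t).
\]

Let $W\colon[0,\infty)\to\R$ be continuous. Let $f_W$ solve eqs.~\eqref{kinetic} and~\eqref{specular} for a body with prescribed velocity $W$, and let $g_W$ be its incoming value. The drag on this body is $D_0(W(t))+R_W(t)$, where
\[
R_W(t)=\int_\R r_W(t,u)\,du,\qquad r_W(t,u)=2(u-W(t))\,|u-W(t)|\int_B\int_{\R^2}(f_0-g_W)\,d\eta\,dy.
\]
Put $K(U)=\int_0^1D_0'(\lambda U)\,d\lambda$. Then $D_0(U)=K(U)U$ and $K\ge C_0$, and $K(U)\le C_b$ if $|U|\le b\le1$. Define
\begin{equation}\label{map}
V_W(t)=\gamma E_W(0,t)-\int_0^tE_W(s,t)R_W(s)\,ds,\qquad E_W(s,t)=e^{-\int_s^tK(W)}\le e^{-C_0(t-s)}.
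\end{equation}
Equivalently, $V_W'=-K(W)V_W-R_W$ a.e.\ and $V_W(0)=\gamma$. Hence $(f_V,V)$ is a solution if and only if $V=V_V$.

Section~\ref{sec:char} writes $r_W$ as a product of three factors, and Section~\ref{sec:weights} estimates one of them. The main estimate follows in Section~\ref{sec:decay}. It gives the existence of a solution (Section~\ref{sec:existence}) and the bounds for every solution (Section~\ref{sec:every}).

\subsection{The Recollision Force along Characteristics}\label{sec:char}
Let $\Gamma=\{(t,u)\mid t>0,\ u\ne W(t)\}$. Follow backward in time a molecule that arrives at a face at time $t$ with axial velocity $u$. In free flight, it lies in the plane of that face at time $s<t$ exactly when $\av W{s,t}=u$. Let $\Lambda$ be the set of $(t,u)\in\Gamma$ for which this equation has a root $s\in[0,t)$. Let $\tau=\tau(t,u)$ be the largest root, which exists because $u\ne W(t)$, and put
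\[
T(t,u)=(\tau,2W(\tau)-u)\qquad((t,u)\in\Lambda).
\]
I call $(t,u)$ \emph{regular} if, for some $N\ge0$, the iterates $(t_n,u_n)=T^n(t,u)$ belong to $\Lambda$ for $n<N$ and to $\Gamma\setminus\Lambda$ for $n=N$. This excludes tangential collisions, collisions at time $0$ and infinite sequences of collisions. The next lemma is proved in the appendix; compare~\cite[Proposition~A.1]{CMP}.

\begin{lemma}\label{lem:regular}
Almost every point of $\Gamma$ is regular. A regular point $(t,u)$ stays regular, with the same $N$, under uniformly small changes of $W$, and the points $(t_n,u_n)$ depend continuously on $W$.
\end{lemma}

Let $(t,u)\in\Lambda$ be regular. The function $s\mapsto\int_0^sW-us$ takes the same value at $\tau$ and at $t$, and does not take it in between. Its derivatives $W(\tau)-u$ and $W(t)-u$ therefore have opposite signs. Since $u_1-W(\tau)=W(\tau)-u$, the point $(t_1,u_1)$ belongs to the same face as $(t,u)$. Iterating this gives
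\begin{equation}\label{chain}
u<W(t_1)<u_1<W(t_2)<\dots<u_N\qquad\text{if }u>W(t).
\end{equation}

Now let $y\in B$ be the point of arrival and $y'=y-(t-\tau)\xi_\perp$. If $y'\in B$, the molecule was reflected at time $\tau$ from the velocity $(u_1,\eta)$. If $y'\notin B$, it has never met the body before, because $B$ is convex. During a free flight, $f-f_0$ decays at the rate $\nu_\varepsilon(|\xi|)/\kappa$. Therefore
\begin{equation}\label{recursion}
g_W(t,y,\xi)=(1-\theta)f_0(\xi)+\theta\,g_W\bigl(\tau,y',(u_1,\eta)\bigr),
\end{equation}
where $\theta=\theta(t-\tau,y,\xi)$ and
\[
\theta(\sigma,y,\xi)=\bm1_B(y-\sigma\xi_\perp)\,e^{-\sigma\nu_\varepsilon(|\xi|)/\kappa}\in[0,1].
\]
The last term of eq.~\eqref{recursion} is absent when $\theta=0$. For $(t,u)\in\Gamma\setminus\Lambda$ there is no earlier collision, so $g_W=f_0$ and $r_W=0$.

By Lemma~\ref{lem:regular}, these rules determine $g_W$ almost everywhere. One more free flight, which takes null sets to null sets, determines $f_W$ on the characteristics that come from a face. All other characteristics carry the value $f_0$, since reflection at the lateral side preserves $|\xi|$. Thus $f_W$ exists and is unique.

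Define the \emph{survival integral}
\[
P(\sigma,u)=2\pi^{-3/2}\int_B\int_{\R^2}\theta(\sigma,y,\xi)\,e^{-|\eta|^2}d\eta\,dy>0.
\]

\begin{lemma}\label{lem:formula}
If $(t,u)\in\Lambda$ is regular, then
\begin{equation}\label{product}
r_W(t,u)=(u-W(t))\,|u-W(t)|\;P(t-\tau,u)\;\Delta
\end{equation}
with a number $\Delta$ such that $|\Delta|\le9\max_{[0,t]}W^2$. If in addition $u>\max\{W(t),0\}$, then
\begin{equation}\label{sign}
\Delta\ge e^{-u^2}-e^{-W(\tau)^2}>0.
\end{equation}
\end{lemma}

\begin{proof}
By induction on eq.~\eqref{recursion}, the number $\pi^{3/2}e^{|\eta|^2}g_W(\tau,y',(u_1,\eta))$ is a convex combination of $e^{-u_1^2},\dots,e^{-u_N^2}$. Subtract eq.~\eqref{recursion} from $f_0$ and integrate over $y$ and $\eta$. This gives eq.~\eqref{product} with $\Delta=e^{-u^2}-M$, where $M$ is again such a convex combination.

Let $b=\max_{[0,t]}|W|$. The velocities $u_0=u,\dots,u_{N-1}$ are averages of $W$, so they are bounded by $b$, and then $|u_N|\le3b$. Hence $e^{-u^2}$ and $M$ both lie in $[1-9b^2,1]$. If $u>\max\{W(t),0\}$, ineqs.~\eqref{chain} give $0<u<W(\tau)<u_n$ for $1\le n\le N$, and ineq.~\eqref{sign} follows.
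\end{proof}

In particular, $R_W$ is locally bounded, and eq.~\eqref{map} makes sense for every continuous $W$.

\subsection{Bounds of the Survival Integral}\label{sec:weights}
I use three nonincreasing weights:
\[
\phi(t)=\frac{e^{-at}}{(1+t)^2},\qquad\rho(t)=w(t)e^{-at},\qquad q(t)=(1+t)^3\rho(t)=\frac{m(t)^{3-d}}{(1+t)^{d-1}}e^{-at}.
\]

\begin{lemma}\label{lem:weights}
For $0\le s\le t$,
\begin{gather}
\rho(t)\le4\phi(t),\qquad e^{-C_0t}\le\tfrac32\phi(t),\qquad\phi(t)\le\av\phi{s,t}\le\frac{e^{-as}}{(1+s)(1+t)},\label{easy}\\
\phi(s)\,q(t-s)\le9q(t),\qquad\int_0^te^{-C_0s}\rho(t-s)\,ds\le C\rho(t).\label{shift}
\end{gather}
\end{lemma}

\begin{proof}
Ineqs.~\eqref{easy} follow from $m\le2$, from $(1+t)^2e^{-t}\le4/e$, and by integrating $(1+s)^{-2}$.

The function $tm(t)$ is nondecreasing, and $(1+t)m(t)\ge1$ because $\kappa\ge1$. Hence
\[
(1+t-s)\,m(t-s)\le2+tm(t)\le3(1+t)m(t).
\]
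Since $1+t\le(1+s)(1+t-s)$, this gives $m(t-s)\le3(1+s)m(t)$, and then $q(t-s)\le9(1+s)^2e^{as}q(t)$. This is the first of ineqs.~\eqref{shift}. It implies $\rho(t-s)\le9(1+s)^5e^{as}\rho(t)$, and the second follows from $C_0-a\ge1$.
\end{proof}

\begin{lemma}\label{lem:P}
If $\sigma\ge0$ and $\sigma|u|\le1$, then $P(\sigma,u)\asymp q(\sigma)$.
\end{lemma}

\begin{proof}
The function $G(z)=z\nu_1(z)$ satisfies $G(0)=0$, $G'(0)=1$ and $G''=\sqrt\pi\erf$. Taylor's formula and the identity $\nu_\varepsilon(z)=\varepsilon\nu_1(z/\varepsilon)$ give
\[
\nu_\varepsilon(z)=\varepsilon+\sqrt\pi\,z\int_0^1(1-\lambda)\erf(\lambda z/\varepsilon)\,d\lambda.
\]
For $z\ge0$ we have $0\le z\erf'(z)\le\erf(z)\le1$ and $\erf(z)\asymp\min\{1,z\}$. Therefore
\begin{equation}\label{nu}
0\le\nu_\varepsilon'\le2,\qquad\nu_\varepsilon(z)-\varepsilon\asymp\min\{z,z^2/\varepsilon\}.
\end{equation}
This also holds for $\nu_0(z)=\sqrt\pi z/2$, if terms with $\varepsilon$ in the denominator are omitted here and below.

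Wherever $\theta\ne0$, we have $\sigma|\xi_\perp|\le2$, and hence $0\le\sigma[\nu_\varepsilon(|\xi|)-\nu_\varepsilon(|\hat\xi|)]/\kappa\le6$. So the integral factorizes up to constants:
\[
P(\sigma,u)\asymp\int_B\int_{\R^{d-1}}\bm1_B(y-\sigma\xi_\perp)e^{-|\xi_\perp|^2}d\xi_\perp\,dy\;\cdot\int_{\R^{3-d}}e^{-|\hat\xi|^2-\sigma\nu_\varepsilon(|\hat\xi|)/\kappa}d\hat\xi.
\]
The first factor is $\asymp(1+\sigma)^{1-d}$. Indeed, it is at most $C\min\{1,\sigma^{1-d}\}$, and its integrand is at least $e^{-1}$ when $|y|\le1/2$ and $|\xi_\perp|\le1/(2+2\sigma)$.

For the second factor, put $n=3-d$. For $k=1,2$ and $\lambda\ge0$,
\[
\int_{\R^n}e^{-|z|^2-\lambda|z|^k}dz\asymp(1+\lambda)^{-n/k};
\]
this is clear for $\lambda\le1$, and follows by rescaling $z$ for $\lambda\ge1$. Together with~\eqref{nu} and $e^{-\min\{\alpha,\beta\}}\asymp e^{-\alpha}+e^{-\beta}$, it shows that the second factor is
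\[
\asymp e^{-a\sigma}\bigl[(1+\sigma/\kappa)^{-n}+(1+\sigma/(\varepsilon\kappa))^{-n/2}\bigr]\asymp e^{-a\sigma}m(\sigma)^n.\qedhere
\]
\end{proof}

\subsection{Decay Estimate of $R_W(t)$}\label{sec:decay}
The velocity scale of recollisions at time $t$ is $\ell=\ell(t)=\gamma/(1+t)$. Note that
\begin{equation}\label{scale}
\gamma^2\ell^3q(t)=\gamma^5\rho(t).
\end{equation}

\begin{proposition}\label{prop:main}
Let $W$ be continuous, with $|W|\le2\gamma\phi$ on an interval $[0,L]$. For every regular $(t,u)\in\Lambda$ with $t\le L$,
\begin{equation}\label{pointwise}
|u|\le\frac{2\ell}{1+\tau},\qquad|r_W(t,u)|\le C\gamma^2\ell^2q(t).
\end{equation}
Moreover, $|R_W|\le C\gamma^5\rho$ a.e.\ on $[0,L]$, and there is $A_1>0$, depending only on $d$, such that
\begin{equation}\label{VW}
|V_W(t)-\gamma E_W(0,t)|\le A_1\gamma^5\rho(t),\qquad|V_W(t)|<2\gamma\phi(t)\qquad(0\le t\le L).
\end{equation}
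\end{proposition}

\begin{proof}
Since $u=\av W{\tau,t}$, ineqs.~\eqref{easy} show that both $|u|$ and $|W(t)|$ are at most $2\ell e^{-a\tau}/(1+\tau)$. This gives the bound of $|u|$, and also
\[
(u-W(t))^2\le16\ell^2\phi(\tau),\qquad(t-\tau)|u|\le2\gamma\le1.
\]
By Lemmas~\ref{lem:formula} and~\ref{lem:P} and the first of ineqs.~\eqref{shift},
\[
|r_W(t,u)|\le C\gamma^2\ell^2\,\phi(\tau)\,q(t-\tau)\le C\gamma^2\ell^2q(t).
\]
Integration over $|u|\le2\ell$ and eq.~\eqref{scale} give the bound of $R_W$. Inserting it into eq.~\eqref{map} and using the second of ineqs.~\eqref{shift} gives the first of ineqs.~\eqref{VW}. Finally, ineqs.~\eqref{easy} yield $|V_W|\le(\frac32+4A_1\gamma^4)\gamma\phi<2\gamma\phi$.
\end{proof}

\subsection{Existence of a Solution}\label{sec:existence}
Let $\mathcal K$ be the set of $1$-Lipschitz functions $W$ on $[0,\infty)$ with $|W|\le2\gamma\phi$. It is nonempty and convex. Since $\phi(t)\to0$, it is compact in the supremum norm by the Arzel\`a--Ascoli theorem. If $W\in\mathcal K$, Proposition~\ref{prop:main} gives $|V_W|\le2\gamma\phi$ and $|V_W'|\le2C_1\gamma+C\gamma^5\le1$, so $V_W\in\mathcal K$.

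To check continuity, let $W_j\to W$ in $\mathcal K$, and let $(t,u)$ be regular for $W$. By Lemma~\ref{lem:regular} and eq.~\eqref{recursion}, $g_{W_j}(t,y,\xi)\to g_W(t,y,\xi)$ unless one of the points $y-(t-t_n)\xi_\perp$, $1\le n\le N$, lies on $\partial B$. This excludes only a null set of $(y,\eta)$. Also, $|f_0-g_{W_j}|\le e^{-|\eta|^2}\bm1_{\{|u|\le2\gamma\}}$ a.e. Dominated convergence gives $R_{W_j}\to R_W$ in $L^1_{\mathrm{loc}}$. By eq.~\eqref{map}, $V_{W_j}\to V_W$ pointwise, and the convergence is uniform because $\mathcal K$ is compact.

Schauder's theorem states that a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. Thus a solution exists.

\subsection{Bounds for Every Solution}\label{sec:every}
Let $(f,V)$ be any solution, so that $V=V_V$. At $t=0$ we have $|V|<2\gamma\phi$, and by ineqs.~\eqref{VW} there can be no first time at which equality holds. Hence Proposition~\ref{prop:main} applies to $W=V$ for every $L$.

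In particular, $|R_V|\le C\gamma^5\le C_0\gamma$, and eq.~\eqref{map} gives $|V(t)|\le\gamma e^{-C_0t}+\gamma(1-e^{-C_0t})=\gamma$. Therefore $E_V(s,t)\ge e^{-C_\gamma(t-s)}$, and the first of ineqs.~\eqref{VW} proves ineq.~\eqref{lower}. On $[0,t_\gamma]$ it follows that $V\ge\gamma^2-4A_1\gamma^5\ge\gamma^2/2$, and so
\[
V'=-K(V)V-R_V\le-C_0\gamma^2/2+C\gamma^5<0\quad\text{a.e.}
\]
Thus $V$ is positive and strictly decreasing on $[0,t_\gamma]$. Only ineq.~\eqref{upper} remains, and it needs a lower bound of the force.

\begin{proposition}\label{prop:lower}
For a.e.\ $t>0$, we have $R_V(t)\ge c\gamma^5\rho(t)\bm1_{\{t\ge t_\gamma\}}$.
\end{proposition}

\begin{proof}
Fix $t$ such that $(t,u)$ is regular for a.e.\ $u$, and consider only these $u$. Call $u$ \emph{bad} if $(t,u)\in\Lambda$ and $u\le\max\{V(t),0\}$. By Lemma~\ref{lem:formula}, $r_V(t,u)\ge0$ unless $u$ is bad. If $t\le t_\gamma$, no $u$ is bad, because $\av V{\tau,t}>V(t)>0$. Hence $R_V(t)\ge0$ in this case.

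Let $t\ge t_\gamma$. The symbol $o$ refers to $\gamma\to0$, uniformly in $t\ge t_\gamma$, in $\varepsilon$ and $\kappa$, and in the solution. Since $t_\gamma\to\infty$, we have $\ell=o(\gamma)$ and $|V(t)|\le2\ell/(1+t)=o(\ell)$. By ineq.~\eqref{lower},
\begin{equation}\label{crude}
V(s)\ge\gamma e^{-C_1s}-4A_1\gamma^5\phi(s).
\end{equation}
Averaging this and using ineqs.~\eqref{easy} gives
\[
\av V{s,t}\ge-4A_1\gamma^4\ell\quad(0\le s\le t),\qquad\av V{0,t}\ge\bigl(C_1^{-1}-o(1)\bigr)\ell.
\]
So the bad $u$ lie in an interval of length $o(\ell)$. By ineqs.~\eqref{pointwise} and eq.~\eqref{scale}, their contribution to $R_V(t)$ is $o(\gamma^5\rho(t))$.

Now let $\ell/(4C_1)\le u\le\ell/(2C_1)$. Then $u-V(t)\ge c\ell$ and $\av V{t,t}<u<\av V{0,t}$, so $(t,u)\in\Lambda$ by the intermediate value theorem. The bound of $|u|$ in~\eqref{pointwise} forces $1+\tau\le8C_1$, and then $V(\tau)\ge c\gamma$ by ineq.~\eqref{crude}. Since $u=o(\gamma)$, ineq.~\eqref{sign} gives $\Delta\ge c\gamma^2$. Also $(t-\tau)u\le1$, so Lemma~\ref{lem:P} gives $P(t-\tau,u)\ge cq(t-\tau)\ge cq(t)$. By eq.~\eqref{product},
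\[
r_V(t,u)\ge c\gamma^2\ell^2q(t)
\]
on an interval of length $\ell/(4C_1)$. This interval contributes at least $c\gamma^5\rho(t)$, which outweighs the contribution of the bad $u$.
\end{proof}

Since $R_V\ge0$ a.e., eq.~\eqref{map} gives $V(t)\le\gamma e^{-C_0t}$ for all $t$. If $t\ge2t_\gamma$, then $t-1\ge t_\gamma$. Keeping only the part $t-1\le s\le t$ of the integral in eq.~\eqref{map}, and recalling that $\rho$ is nonincreasing, we obtain
\[
V(t)\le\gamma e^{-C_0t}-ce^{-C_1}\gamma^5\rho(t).
\]
This is ineq.~\eqref{upper} with $A_2=ce^{-C_1}$, and Theorem~\ref{thm} is proved.\qed

\section{Discussion}\label{sec:discussion}
The size of the tail can be read off from eq.~\eqref{scale}. The disturbance of the Maxwellian contributes $\gamma^2$, the squared relative velocity contributes $\ell^2$, and the range of recolliding velocities contributes $\ell$. The remaining factor $q(t)$ measures the chance of neither missing the body nor being absorbed. When $\varepsilon=0$, each of the two transverse velocity components costs one power of $t$, through missing in the case of $\xi_\perp$ and through absorption in the case of $\hat\xi$. This accounts for the rate $t^{-5}$ in every dimension, in line with the explanation in~\cite{K}.

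The proof uses the collision frequency only through~\eqref{nu}, and the hypothesis $\varepsilon\le\kappa C_0/4$ only through $C_0-a\ge1$. It also applies to the collisionless gas, with $a=0$ and $m\equiv1$. There it gives the $t^{-(d+2)}$ law of~\cite{CCM} with the factor $\gamma^5$ in both bounds.

As in~\cite{CMP,CCM,K}, nothing is claimed about uniqueness. For a one-dimensional collisionless gas with diffuse reflection, uniqueness was proved by Iatcenko and Sun~\cite{IS}.

\section*{Appendix: Proof of Lemma~\ref{lem:regular}}
The proof is the usual recurrence argument for billiards (see, e.g.,~\cite[Chapter~6]{CFS}), applied to a moving wall. Put $Y_u(s)=\int_0^sW-us$. For $(t,u)\in\Lambda$, the time $\tau$ is the last one before $t$ with $Y_u(\tau)=Y_u(t)$. Let $\Lambda'$ be the set of $(t,u)\in\Lambda$ with $T(t,u)\in\Gamma$, that is, with $\tau>0$ and $Y_u'(\tau)\ne0$.

Consider the continuous function $s\mapsto\av W{s,t}-u$ on $[0,t]$. If $(t,u)\in\Gamma\setminus\Lambda$, it has no zero, and this persists under small changes of $(t,u,W)$. If $(t,u)\in\Lambda'$, it changes sign at its largest zero $\tau\in(0,t)$. Small changes of $(t,u,W)$ then move the largest zero only slightly, so that $\tau>0$ and $W(\tau)\ne u$ persist. Applying this to the finitely many iterates proves the second assertion of the lemma. It also shows that $\Lambda'$ is open.

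The measure $d\mu=|u-W(t)|\,dt\,du$ on $\Gamma$ has the same null sets as Lebesgue measure. The map $(t,u)\mapsto(\tau,u)$ is injective on $\Lambda'$, because $t$ is the first time after $\tau$ at which $Y_u$ returns to the value $Y_u(\tau)$. It is $C^1$ by the implicit function theorem, and differentiating $Y_u(\tau)=Y_u(t)$ gives
\[
(W(\tau)-u)\,\partial_t\tau=W(t)-u.
\]
So this map preserves $\mu$, and so does the reflection $(\tau,u)\mapsto(\tau,2W(\tau)-u)$. Hence $T$ is injective on $\Lambda'$, and $\mu(TA)=\mu(A)$ for every Borel set $A\subset\Lambda'$.

A point of $\Gamma$ that is not regular either has an iterate in $\Lambda\setminus\Lambda'$ or has all its iterates in $\Lambda'$.

If $(t,u)\in\Lambda\setminus\Lambda'$, then $Y_u(t)$ is either $Y_u(0)$ or a critical value of $Y_u$. By Sard's lemma, the critical values of a $C^1$ function of one variable form a null set. Since $Y_u'(t)\ne0$, these $t$ form a null set for each $u$. Thus $\Lambda\setminus\Lambda'$ is null, and so are its preimages under the iterates of $T$.

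Finally, fix $L>0$, and let $S$ be the set of points with $t\le L$ whose iterates all lie in $\Lambda'$. On $S$ we have $|u|\le\max_{[0,L]}|W|$, so $\mu(S)<\infty$. Since $TS\subset S$ and $\mu(TS)=\mu(S)$,
\[
\int_S\tau\,d\mu=\int_{TS}t\,d\mu=\int_St\,d\mu.
\]
But $\tau<t$ everywhere on $S$, so $\mu(S)=0$.\qed

\end{document}
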